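\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\Yo}{Y_{\rm obs}}
\newcommand{\Ye}{Y_{\rm eq}}
\newcommand{\erfc}{\,{\rm erfc}}
\newcommand{\ee}[1]{\times10^{#1}}

\begin{document}

\title{A Relic Density Ceiling on Invisible Quarkonium Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper limit on the branching ratio of a narrow meson into dark
matter from the observed relic density. The reverse of the decay destroys dark
matter in the early universe at a rate fixed by the decay width, so the limit
does not require a model of the mediator or of the other annihilation channels.
It holds for symmetric dark matter in kinetic equilibrium in a standard
cosmology. For a Majorana fermion or complex scalar of mass $m$ we find
$BR(\Upsilon(1S)\to\chi\chi)<2.5\ee{-4}$ for $m\ge4.3$~GeV, below the BaBar
limit, and $<1.1\ee{-5}$ for $m\ge4.55$~GeV, below the projected sensitivity of
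Belle~II. At $m=4.7$~GeV the limit is $1.6\ee{-6}$. For the $J/\psi$ we obtain
$2.8\ee{-7}$ at $m=1.5$~GeV, over three orders of magnitude below the measured
limit. At most masses studied these ceilings lie within a factor of four of the
best possible. The improvement is confined to masses near threshold: we show
that for $m\le4.1$~GeV the same assumptions cannot improve on BaBar.
\end{abstract}

\maketitle

\section{Introduction}

The density of Dark Matter (DM) is known to one per cent,
$\Omega h^2=0.120\pm0.001$~\cite{planck}, while its mass remains open. If it is
lighter than a few GeV, it can be produced in pairs in meson decays.
McElrath~\cite{mcelrath} proposed tagging such decays with initial state
radiation and dipion transitions, and estimated that the B-factories could reach
$BR(\Upsilon(1S)\to{\rm invisible})\simeq0.1\%$.

Experiment has since gone further. The best limit is $3.0\ee{-4}$ at 90\%~CL,
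from BaBar~\cite{babar}. Belle~II projects $1.3\ee{-5}$~\cite{belle2}, close to
the Standard Model neutrino rate of $1.0\ee{-5}$~\cite{sm}. For the $J/\psi$ the
limit is $7.2\ee{-4}$~\cite{bes}, with $(2\text{--}3)\ee{-5}$ projected for NA64
and BESIII~\cite{stz}. For the $\eta$ it is $2.4\ee{-5}$~\cite{eta}.

What the relic density implies for these decays has been less clear.
Ref.~\cite{mcelrath} equated $\sigma(q\bar q\to\chi\chi)$ with the freeze-out
cross section and obtained branching ratios of $0.41\%$, $0.023\%$ and $0.033\%$
for the $\Upsilon(1S)$, $J/\psi$ and $\eta$. That estimate was meant for
$M^2\simeq4m^2+6mT_{FO}$, where $M$ is the meson mass and $T_{FO}\simeq m/20$,
that is for $m\simeq0.48M$. Fayet~\cite{fayet} objected that the decay and the
annihilation are different reactions at different energies, and concluded that
no model-independent prediction exists. Later comparisons with the relic density
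have fixed an operator or a mediator~\cite{eft,stz}.

There is nevertheless a model-independent inequality. For a meson $H$, the
reaction $\chi\chi\to H$ is the exact reverse of the invisible decay, at the same
energy. Further channels can only remove more DM. Too large an invisible width
therefore leaves too little DM today. We turn this into a closed-form ceiling on
the width, and determine how far it is from optimal. The ceiling is stronger than
the best measured and projected $\Upsilon(1S)$ limits in the region for which the
estimate of Ref.~\cite{mcelrath} was intended. It is a limit on decays into DM
under stated assumptions, and does not make the experiments themselves more
sensitive.

The ingredients have a long history. Resonant and forbidden annihilation were
treated in Refs.~\cite{gs,gg}, forbidden annihilation into Standard Model
particles in Ref.~\cite{forbidden}, and freeze-out by inverse decays in
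Ref.~\cite{indy}. The closest analogue is the link between the relic density and
the invisible Higgs width near $m=m_h/2$~\cite{higgs}. A meson pole was used to
bound $\pi^0\to\nu\bar\nu$ cosmologically in Ref.~\cite{lam}, and
Ref.~\cite{hkp} noted that a $\pi^0$ coupling is too weak to drive freeze-out in
the models considered there. We know of no earlier relic density ceiling for
quarkonia.

\section{Assumptions about the Dark Matter}
\label{sec:assume}

Let $H$ be a narrow self-conjugate meson with $g_H$ spin states and total width
$\Gamma_H$. Let $\chi$ be a stable particle with $g$ states, antiparticles
included, which makes up the DM. We write
\begin{equation}
\Delta=M-2m>0,\qquad \Gamma\equiv\Gamma(H\to\chi\chi)=B\,\Gamma_H .
\end{equation}
The ratio $Y=n/s$ of the $\chi$ density to the entropy density is today
\begin{equation}
\Yo=4.373\ee{-10}\,{\rm GeV}/m .
\end{equation}
We choose a temperature interval $T_1\le T\le T_0$, with $T_0\le m/22$, and
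assume the following.
\begin{enumerate}
\item In this interval the expansion is adiabatic and is driven by the Standard
Model plasma.
\item In this interval $\chi$ has a Boltzmann momentum distribution at the plasma
temperature, with its $g$ states equally populated. In particular it has no
particle--antiparticle asymmetry.
\item In this interval the reactions other than $H\leftrightarrow\chi\chi$ do not
increase the number of $\chi$ when $n\ge n_{\rm eq}$. Below $T_1$, $Y$ does not
grow.
\item The meson can be treated as a narrow state with its vacuum mass and
invisible width.
\end{enumerate}

The first part of assumption 3 follows from detailed balance for any reaction
with the plasma. A reaction that converts $k$ DM particles into $l$ contributes
to $\dot n$ a positive multiple of $(l-k)(r^k-r^l)$, where $r=n/n_{\rm eq}$, and
this is never positive for $r\ge1$. What the assumption excludes is a late
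non-thermal source. Assumptions 2 and 4 are examined in Sec.~\ref{sec:ups}.

We need no information on the spin of the mediator, the number of mediators,
their couplings to other fermions, or the abundance of $\chi$ at $T_0$.

\section{Annihilation via Inverse Decays}

In equilibrium the number of decays $H\to\chi\chi$ per unit volume and time is
\begin{equation}
\gamma=g_H\int\!\frac{d^3P}{(2\pi)^3}\,e^{-E/T}\,\frac ME\,\Gamma
=\frac{g_H\Gamma M^2T}{2\pi^2}K_1(M/T).
\end{equation}
By CPT and energy conservation the inverse rate is $\gamma r^2$. The meson decays
much faster than the universe expands, so its density takes the steady value
$n_H=n_H^{\rm eq}(1-B+Br^2)$. Each reaction changes the number of $\chi$ by two,
and the net contribution to $\dot n$ is
\begin{equation}
-2\gamma(1-B)(r^2-1).
\end{equation}
Experiment gives $B<10^{-3}$ for the mesons studied here, so we drop the factor
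$1-B$.

With $x=m/T$ and $n_{\rm eq}=gm^2TK_2(x)/2\pi^2$, the corresponding cross section
is
\begin{equation}
\label{sigv}
\langle\sigma v\rangle=\frac{2\gamma}{n_{\rm eq}^2}
=\frac{2g_H}{g^2}\,\Gamma\left(\frac{2\pi M}{m^2T}\right)^{3/2}e^{-\Delta/T}R,
\qquad R=\frac{\hat K_1(M/T)}{\hat K_2(x)^2},
\end{equation}
where $\hat K_\nu(z)=\sqrt{2z/\pi}\,e^zK_\nu(z)$. This function is the average of
$(1+t/2z)^{\nu-1/2}$ with weight $t^{\nu-1/2}e^{-t}$ on $t>0$. Taylor's theorem
then gives, for $x\ge7$,
\begin{equation}
\label{bessel}
1\le\hat K_1(z)\le1+\frac3{8z},\qquad
1+\frac{15}{8x}\le\hat K_2(x)\le1+\frac{15}{8x}+\frac{105}{128x^2}\le1+\frac2x .
\end{equation}
Hence $(1+2/x)^{-2}\le R\le1$. The dark sector enters Eq.~(\ref{sigv}) only
through $m$, $g$ and the width $\Gamma$ that the experiments look for.

We now use $\beta=1/T$ as the time variable, with a prime for $d/d\beta$. The
Boltzmann equation~\cite{gg} becomes
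\begin{equation}
\label{boltz}
Y'=-\lambda\,(Y^2-\Ye^2)+C,\qquad
\lambda=\Gamma N G R\,\beta^{-1/2}e^{-\Delta\beta},
\end{equation}
where $C$ collects the other reactions and
\begin{equation}
N=\sqrt{\frac\pi{45}}\,M_{\rm Pl}\,\frac{2g_H}{g^2}
\left(\frac{2\pi M}{m^2}\right)^{3/2},\qquad
G=\frac{g_s}{\sqrt{g_\rho}}\left(1+\frac13\frac{d\ln g_s}{d\ln T}\right).
\end{equation}
Here $M_{\rm Pl}=1.221\ee{19}$~GeV, and $g_\rho$ and $g_s$ count the degrees of
freedom in energy and entropy. The equilibrium yield is
\begin{equation}
\label{yeq}
\Ye=\frac{45}{4\pi^4}\frac g{g_s}x^2K_2(x)
=0.1447\,\frac g{g_s}\,x^{3/2}e^{-x}\hat K_2(x).
\end{equation}
The equation of state has $d\ln g_s/d\ln T\le2$ (Appendix~\ref{app}). Using
$(x^2K_2)_x=-x^2K_1$ and Eq.~(\ref{bessel}), we have for $x\ge22$
\begin{equation}
\label{slope}
-\frac{d\ln\Ye}{dx}=\frac{K_1(x)}{K_2(x)}-\frac1x\frac{d\ln g_s}{d\ln T}
\ge\frac1{1+2/x}-\frac2x>0.8 .
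\end{equation}

\section{The Relic Abundance with Inverse Decays}

\subsection{Upper Limit on the Invisible Width}

Let $\beta_0=1/T_0$ and $\beta_1=1/T_1$. Let $\tilde G(\beta)$ be a positive,
non-increasing lower bound on $G$ between them, and define
\begin{equation}
\label{defs}
J=\int_{\beta_0}^{\beta_1}\!\tilde G\,\beta^{-1/2}e^{-\Delta\beta}d\beta,\qquad
A=\left(\frac{11}{12}\right)^2NJ,\qquad
a=\frac{\tilde G(\beta_0)\,\beta_0^{-1/2}e^{-\Delta\beta_0}}{mJ}.
\end{equation}
Let $y$ be an upper bound on $\Ye(\beta_0)/\Yo$, and put
$\epsilon=a^3y^2/2.048$. Our main result is that, if $\epsilon<1/4$, assumptions
1--4 require
\begin{equation}
\label{ceiling}
B\le B_{\max}=\frac{\kappa}{A\,\Yo\,\Gamma_H},\qquad
\kappa=\frac2{1+\sqrt{1-4\epsilon}} .
\end{equation}

To show this we first remove the unknown term $C$. Set $Z=\max(Y,\Ye)$. For any
$0<\tilde\Gamma\le\Gamma$, the function
\begin{equation}
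\tilde\lambda=\left(\frac{11}{12}\right)^2\tilde\Gamma N\tilde G\,
\beta^{-1/2}e^{-\Delta\beta}
\end{equation}
is decreasing, and $\tilde\lambda\le\lambda$ because $R\ge(11/12)^2$. Almost
everywhere on the interval,
\begin{equation}
\label{ineq}
Z'\le-\tilde\lambda\,(Z^2-\Ye^2).
\end{equation}
Where $Y>\Ye$ this follows from Eq.~(\ref{boltz}) and $C\le0$. Elsewhere
$Z=\Ye$, so the right side vanishes and the left side is negative by
Eq.~(\ref{slope}).

Next we remove the unknown initial abundance, by the classical device of
completing the square in a Riccati equation. Let
\begin{equation}
\Lambda=\int_{\beta_0}^{\beta_1}\tilde\lambda\,d\beta=\tilde\Gamma A,\qquad
w(\beta)=\frac1\Lambda\int_{\beta_0}^{\beta}\tilde\lambda\,d\beta .
\end{equation}
Equation~(\ref{ineq}) gives
\begin{equation}
(Zw^2)'\le-\tilde\lambda\left(Zw-\frac1\Lambda\right)^2
+\frac{\tilde\lambda}{\Lambda^2}+\tilde\lambda\,\Ye^2w^2 .
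\end{equation}
We discard the square and integrate, using $w(\beta_0)=0$ and $w(\beta_1)=1$. By
assumption 3 the present yield obeys
\begin{equation}
\label{master}
Y_\infty\le Z(\beta_1)\le\frac1\Lambda
+\int_{\beta_0}^{\beta_1}\tilde\lambda\,\Ye^2w^2\,d\beta .
\end{equation}
The first term is what survives annihilation. The second accounts for the DM
that meson decays put back.

To bound the second term, put $u=m(\beta-\beta_0)$. Then
$\tilde\lambda\le\tilde\lambda(\beta_0)=ma\Lambda$, so $w\le au$, while
Eq.~(\ref{slope}) gives $\Ye\le y\Yo e^{-0.8u}$. Since
$\int_0^\infty u^2e^{-1.6u}du=1/2.048$,
\begin{equation}
\label{final}
\frac{Y_\infty}{\Yo}\le\frac1{\Lambda\Yo}+\epsilon\,\Lambda\Yo .
\end{equation}
The right side equals one at $\Lambda\Yo=\kappa$, and is less than one for
slightly larger $\Lambda\Yo$. If $B>B_{\max}$, we may choose
$\tilde\Gamma\le\Gamma$ to reach such a value. Then $Y_\infty<\Yo$, a
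contradiction. This establishes Eq.~(\ref{ceiling}).

If $\chi$ is only a fraction $f$ of the DM, the same result holds with $\Yo$
replaced by $f\Yo$.

\subsection{Widths That Cannot Be Excluded}

To test the sharpness of Eq.~(\ref{ceiling}), take a thermal relic whose only
annihilation channel is the inverse decay, and let it stay in kinetic
equilibrium. Choose $\beta_*$ with $\Ye(\beta_*)>\Yo$ and $x_*=m\beta_*\ge7$.
The yield cannot fall below the earlier values of $\Ye$, so
$Y(\beta_*)\ge\Ye(\beta_*)$. Equation~(\ref{boltz}) with $C=0$ gives
$(1/Y)'\le\lambda$. With $R\le1$ and $G\le G_*$ for $\beta\ge\beta_*$,
\begin{equation}
\frac1{Y_\infty}\le\frac1{\Ye(\beta_*)}+\Gamma NG_*I_*,\qquad
I_*=\sqrt{\frac\pi\Delta}\erfc\sqrt{\Delta\beta_*} .
\end{equation}
This relic is therefore overabundant whenever
\begin{equation}
\label{floor}
B<B_{\min}=\frac{1/\Yo-1/\Ye(\beta_*)}{NG_*I_*\,\Gamma_H}.
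\end{equation}

For such a $B$, add an annihilation channel into light particles and raise its
strength from zero. The final yield falls continuously towards zero and passes
through $\Yo$. Every $B<B_{\min}$ is thus compatible with our assumptions, and
the optimal ceiling lies between $B_{\min}$ and $B_{\max}$. If no channel is
added, the same two numbers bracket the branching ratio that gives the observed
density.

\section{Invisible Upsilon Decays}
\label{sec:ups}

We take $g=2$, which covers a Majorana fermion and a complex scalar, with
$T_0=m/22$ and $T_1=100$~MeV. The results are in Table~\ref{tab:ups}, and the
intermediate numbers are in Appendix~\ref{app}. We find
\begin{align}
BR(\Upsilon(1S)\to\chi\chi)&<2.5\ee{-4}\qquad(m\ge4.30~{\rm GeV}),\label{r1}\\
BR(\Upsilon(1S)\to\chi\chi)&<1.1\ee{-5}\qquad(m\ge4.55~{\rm GeV}),\label{r2}\\
BR(\Upsilon(1S)\to\chi\chi)&<1.6\ee{-6}\qquad(m\ge4.70~{\rm GeV}).\label{r3}
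\end{align}
The first is below the BaBar limit and the second is below the Belle~II
projection. The third improves on them by factors of about 190 and 8. Moving
$\Omega h^2$ and $\Gamma_H$ by two standard deviations changes these numbers by
less than 10\%.

\begin{table}[t]
\begin{tabular}{c||c|c||c}
$m$ (GeV) & $B_{\max}$ & $B_{\max}$, $T\le141$ MeV only & $B_{\min}$\\
\hline
4.10 & -- & -- & $8.9\ee{-4}$\\
4.20 & $8.9\ee{-4}$ & $9.8\ee{-3}$ & $2.6\ee{-4}$\\
4.30 & $2.4\ee{-4}$ & $2.3\ee{-3}$ & $7.9\ee{-5}$\\
4.40 & $6.8\ee{-5}$ & $4.9\ee{-4}$ & $2.3\ee{-5}$\\
4.50 & $2.0\ee{-5}$ & $1.1\ee{-4}$ & $6.9\ee{-6}$\\
4.55 & $1.1\ee{-5}$ & $4.9\ee{-5}$ & $3.5\ee{-6}$\\
4.60 & $5.7\ee{-6}$ & $2.3\ee{-5}$ & $1.7\ee{-6}$\\
4.70 & $1.6\ee{-6}$ & $4.5\ee{-6}$ & $2.4\ee{-7}$
\end{tabular}
\caption{The ceiling~(\ref{ceiling}) on $BR(\Upsilon(1S)\to\chi\chi)$ for $g=2$.
The third column uses only the hadronic phase of the plasma. Branching ratios
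below the last column, Eq.~(\ref{floor}), are compatible with the relic density.
BaBar's limit is $3.0\ee{-4}$ and the Belle~II projection is $1.3\ee{-5}$.}
\label{tab:ups}
\end{table}

For a Dirac fermion $g=4$, which divides $A$ by four and multiplies $\epsilon$ by
four. The ceiling is then $8.3\ee{-5}$ at $m=4.5$~GeV and $6.4\ee{-6}$ at
$m=4.7$~GeV.

The estimate of $0.41\%$ in Ref.~\cite{mcelrath} refers to $m\simeq4.56$~GeV. For
$g=2$ it exceeds the largest allowed value there by a factor of more than 350.
Conversely, an excess at Belle~II above $1.3\ee{-5}$, if due to such DM, would
imply $m<4.55$~GeV. The following subsections discuss the range of validity of
these statements.

\subsection{The Upsilon in the Plasma}

The second column of Table~\ref{tab:ups} uses temperatures up to 215~MeV, above
the QCD crossover, so assumption 4 needs support. In a medium, $\gamma$ is an
integral of the $b\bar b$ spectral function weighted by $e^{-E/T}$ and by the
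dark sector rate at energy $E$. If the latter varies slowly across the peak, the
integral is the Euclidean correlator at time $1/T$, as in the treatment of heavy
quark annihilation by Kim and Laine~\cite{kl}.

Lattice calculations~\cite{kpr} find that the $\Upsilon(1S)$ peak survives to at
least 249~MeV and that its correlator changes only at the per cent level. Its
mass is unchanged up to 173~MeV and then moves down slightly, which increases
the Boltzmann factor. These results support the use of the vacuum pole.

The thermal width reaches several tens of MeV~\cite{ding}. A mediator resonance
tuned to lie within that width of the $\Upsilon(1S)$ violates assumption 4, and
is not covered. The width is also comparable to $\Delta$ at $m=4.7$~GeV, which
makes Eq.~(\ref{r3}) the least secure of the three limits. For this reason we
also give the ceiling obtained with $T_0=141$~MeV, below the crossover. It still
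improves on BaBar at $m=4.5$~GeV and on the Belle~II projection at $m=4.7$~GeV.

\subsection{Kinetic Equilibrium}

The inverse decay draws on the energetic tail of the DM distribution, so
assumption 2 matters. It is the usual assumption of freeze-out calculations, and
is implicit in the estimate of Ref.~\cite{mcelrath}. We need it only down to
$T_1=100$~MeV, or $x\simeq45$. It can fail when elastic scattering is much weaker
than annihilation~\cite{binder}. The ceiling does not apply in that case, nor to
asymmetric DM, whose abundance cannot be annihilated away.

\subsection{Lighter Dark Matter}

At $m=4.1$~GeV, $B_{\min}$ is already three times the BaBar limit. It grows
exponentially as $m$ decreases (below about 1~GeV one takes a smaller $x_*$).
Assumptions 1--4 therefore cannot improve on BaBar for $m\le4.1$~GeV, and the
exact boundary of the region where they can lies between 4.1 and 4.3~GeV. Below
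it, Fayet's objection~\cite{fayet} stands and direct searches are indispensable.

The same inequality has a second use. A thermal relic in this lower mass range
that annihilates only through $\chi\chi\to\Upsilon(1S)$ needs $B\ge B_{\min}$,
and is excluded by BaBar.

\section{Invisible $J/\psi$ and $\eta$ Decays}

For the lighter mesons the temperatures involved are below 75~MeV. The hadron gas
is then dilute, and medium effects on the meson are far smaller. We again take
$g=2$ and $T_0=m/22$, with $T_1=40$~MeV for the $J/\psi$ and $T_1=5$~MeV for the
$\eta$. Table~\ref{tab:light} gives the results.

\begin{table}[t]
\begin{tabular}{c|c||c|c||c}
Meson & $m$ (GeV) & $B_{\max}$ & $B_{\min}$ & Measured limit\\
\hline
$J/\psi$ & 1.30 & $6.7\ee{-4}$ & $1.7\ee{-4}$ & $7.2\ee{-4}$\\
 & 1.35 & $8.1\ee{-5}$ & $2.5\ee{-5}$ & \\
 & 1.40 & $1.2\ee{-5}$ & $4.0\ee{-6}$ & \\
 & 1.50 & $2.8\ee{-7}$ & $8.9\ee{-8}$ & \\
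\hline
$\eta$ & 0.250 & $8.3\ee{-6}$ & $2.8\ee{-6}$ & $2.4\ee{-5}$\\
 & 0.265 & $3.1\ee{-7}$ & $1.4\ee{-7}$ &
\end{tabular}
\caption{Equations~(\ref{ceiling}) and (\ref{floor}) for the $J/\psi$ and $\eta$,
with $g=2$.}
\label{tab:light}
\end{table}

The $J/\psi$ ceiling passes the measured limit at $m\simeq1.3$~GeV and the NA64
and BESIII projections by $m=1.4$~GeV. At 1.5~GeV it is about 2500 times below
the measured limit. The $\eta$ ceiling improves on the measured limit by a factor
of about 75 at $m=265$~MeV, although a super tau-charm facility could go
lower~\cite{stcf}. For both mesons the last row lies near $m=0.48M$, where the
estimates of Ref.~\cite{mcelrath} are too large by about three orders of
magnitude.

\section{Conclusions}

The relic density does not predict the invisible width of a meson, but it does
bound it from above, because the decay and its reverse share one matrix element.
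Equation~(\ref{ceiling}) gives this bound for any narrow meson. It applies
equally to states such as the $\eta_b$ and $\chi_{b0}$, which probe pseudoscalar
and scalar mediators.

For Majorana or complex scalar DM obeying the assumptions of
Sec.~\ref{sec:assume}, the limit on $BR(\Upsilon(1S)\to\chi\chi)$ is stronger
than BaBar's from 4.3~GeV up to the kinematic endpoint at 4.73~GeV. From
4.55~GeV it is also stronger than the Belle~II projection, and from 4.6~GeV it
is below the neutrino rate. For $m\le4.1$~GeV we obtain no improvement, and have
shown that none follows from these assumptions. The discovery potential of the
Belle~II search for such DM therefore lies at masses below 4.55~GeV.

\appendix
\section{Numerical Inputs}
\label{app}

\subsection{Mesons and Plasma}

The masses and widths~\cite{pdg} are 9.4604~GeV and 54.02~keV for the
$\Upsilon(1S)$, 3.0969~GeV and 92.6~keV for the $J/\psi$, and 0.54786~GeV and
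1.31~keV for the $\eta$. The equation of state is that of Ref.~\cite{eos}:
\begin{center}
\begin{tabular}{c|cccccccc}
$T$ (MeV) & 3.16 & 10 & 17.8 & 39.8 & 100 & 141 & 158 & 251\\
\hline
$g_\rho$ & 10.74 & 10.76 & 11.09 & 13.68 & 17.61 & 24.07 & 29.84 & 47.83\\
$g_s$ & 10.74 & 10.75 & 11.03 & 13.39 & 17.21 & 22.83 & 27.74 & 45.07\\
$g_s/\sqrt{g_\rho}$ & 3.28 & 3.28 & 3.31 & 3.62 & 4.10 & 4.65 & 5.08 & 6.52
\end{tabular}
\end{center}
Interpolating by power laws, the largest value of $d\ln g_s/d\ln T$ is 1.7, and
$6.8<G<8.9$ between 141 and 251~MeV. We use the following conservative values.
Temperatures below 3~MeV contribute negligibly to $I_*$.
\begin{center}
\begin{tabular}{c|c|c||c|c|c}
 & $\tilde G$ & $g_s(T_0)\ge$ & $x_*$ & $G_*$ & $g_s(1/\beta_*)\le$\\
\hline
$\Upsilon(1S)$ & 6.5 above 141 MeV, 4.1 below & 27.7 & 21 & 9 & 45.1\\
$J/\psi$ & 3.6 & 13.3 & 21 & 4.5 & 17.3\\
$\eta$ & 3.2 & 10.7 & 19 & 3.5 & 11.1
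\end{tabular}
\end{center}
For $g=2$ and $x=22$, Eqs.~(\ref{bessel}) and (\ref{yeq}) give
$y=20.8\,(m/{\rm GeV})/g_s(T_0)$. In Eq.~(\ref{floor}) we use $\hat K_2\ge1$.

\subsection{Integrals}

Each step of $\tilde G$ contributes to $J$ through
\begin{equation}
\int_{\beta_a}^{\beta_b}\beta^{-1/2}e^{-\Delta\beta}d\beta
=\sqrt{\frac\pi\Delta}\left[\erfc\sqrt{\Delta\beta_a}
-\erfc\sqrt{\Delta\beta_b}\right].
\end{equation}
As an example, in GeV units, take the $\Upsilon(1S)$ with $m=4.3$, so that
$\Delta=0.8604$. At $\beta=5.116$, $7.08$ and $10$ the error functions are
$3.005\ee{-3}$, $4.82\ee{-4}$ and $3.35\ee{-5}$. Then
\[
J=6.5\,(4.82\ee{-3})+4.1\,(8.57\ee{-4})=3.49\ee{-2}.
\]
With $N=2.79\ee{19}$ this gives $A=8.17\ee{17}$. Also $a=0.235$ and $y=3.23$, so
$\epsilon=0.066$ and $\kappa=1.076$. Since $1/\Yo=9.83\ee{9}$, the limit is
$\Gamma\le1.30\ee{-8}$, or $B\le2.4\ee{-4}$.

The other cases are listed below. The third column of Table~\ref{tab:ups} keeps
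only the second step of $J$, for which $\epsilon$ is negligible.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
 & $m$ & $J$ & $A$ & $a$ & $\epsilon$ & $I_*$\\
\hline
$\Upsilon(1S)$ & 4.10 & -- & -- & -- & -- & $5.16\ee{-4}$\\
 & 4.20 & $9.14\ee{-3}$ & $2.30\ee{17}$ & 0.286 & 0.114 & $1.94\ee{-3}$\\
 & 4.30 & $3.49\ee{-2}$ & $8.17\ee{17}$ & 0.235 & 0.066 & $7.15\ee{-3}$\\
 & 4.40 & 0.130 & $2.85\ee{18}$ & 0.187 & 0.035 & $2.63\ee{-2}$\\
 & 4.50 & 0.482 & $9.86\ee{18}$ & 0.143 & 0.016 & $9.97\ee{-2}$\\
 & 4.55 & 0.931 & $1.84\ee{19}$ & 0.122 & 0.010 & 0.201\\
 & 4.60 & 1.81 & $3.46\ee{19}$ & 0.103 & 0.006 & 0.428\\
 & 4.70 & 7.01 & $1.26\ee{20}$ & 0.069 & 0.002 & 3.34\\
\hline
$J/\psi$ & 1.30 & $3.67\ee{-4}$ & $5.83\ee{16}$ & 0.409 & 0.138 & $1.55\ee{-4}$\\
 & 1.35 & $3.18\ee{-3}$ & $4.51\ee{17}$ & 0.323 & 0.073 & $1.24\ee{-3}$\\
 & 1.40 & $2.50\ee{-2}$ & $3.18\ee{18}$ & 0.244 & 0.034 & $9.24\ee{-3}$\\
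 & 1.50 & 1.31 & $1.36\ee{20}$ & 0.115 & 0.004 & 0.567\\
\hline
$\eta$ & 0.250 & $9.57\ee{-2}$ & $5.30\ee{19}$ & 0.211 & 0.001 & $5.66\ee{-2}$\\
 & 0.265 & 3.29 & $1.53\ee{21}$ & 0.091 & $<0.001$ & 1.45
\end{tabular}
\end{center}

It remains to extend the table entries to the mass ranges in
Eqs.~(\ref{r1})--(\ref{r3}). Written as an integral over $x$, $A\Yo$ has an
integrand proportional to $\tilde G\,m^{-9/2}e^{-Mx/m}$. At fixed $x\ge22$ this
increases with $m$, and the range $22\le x\le m/T_1$ widens, so $A\Yo$ increases.
In the same variable $1/a$ is the integral of
$(\tilde G/6.5)(22/x)^{1/2}e^{-(x-22)\Delta/m}$, so $a$ decreases. Finally
$y\le3.55$ up to the endpoint. Above any tabulated $m\ge4.3$~GeV, $\kappa$ can
therefore exceed its tabulated value by at most 2\%, and by less than 0.1\% for
$m\ge4.55$~GeV. The quoted limits include this allowance.

\end{document}
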